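# On the median eigenvalues of minor-closed classes. Application to graphs with no complete minor.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to an absolute constant, how large the median adjacency eigenvalues can be in any minor-closed class of graphs. The answer is the square root of the largest average degree in the class, and a similar formula holds for the large members of the class. For graphs with no $K_t$ minor the order is $t^{1/2}(\log t)^{1/4}$, and we locate the constant within a factor $3$.

**AMS Subject Classification:** 05C50; 05C83, 05C35, 15A42.

**Keywords:** Median eigenvalues, HOMO–LUMO index, graph minors, spectral gaps, min-max, random subgraphs.

## 1. Introduction

This paper describes the largest possible size of the median eigenvalues of a graph when some minors are excluded.

All graphs are finite, simple and nonempty, and logarithms are natural. Let $G$ have $|G|=n$ vertices, $e(G)$ edges and average degree $d(G)=2e(G)/n$. Let $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ be the eigenvalues of its adjacency matrix. With $h=\lceil n/2\rceil$, the *median eigenvalues* are $\lambda_h$ and $\lambda_{n+1-h}$, and the *HOMO–LUMO index* is
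$$R(G)=\max\big(|\lambda_h|,|\lambda_{n+1-h}|\big)=\max\big(\lambda_h,-\lambda_{n+1-h}\big).$$
Let $\mathcal C$ be a nonempty class of graphs such that:

- $(i)$ every minor of a graph of $\mathcal C$ belongs to $\mathcal C$;
- $(ii)$ some graph does not belong to $\mathcal C$.

We put
$$R(\mathcal C)=\sup_{G\in\mathcal C}R(G),\qquad d(\mathcal C)=\sup_{G\in\mathcal C}d(G).$$
The number $d(\mathcal C)$ is finite, by a theorem of Mader [12]. Our main result is the following.

**Theorem 1.1.** *Every graph $G$ has a minor $H$ with $R(H)\ge\frac1{250}\sqrt{d(G)}$. Under $(i)$ and $(ii)$, one has*
$$\tfrac1{250}\sqrt{d(\mathcal C)}\ \le\ R(\mathcal C)\ \le\ \sqrt{d(\mathcal C)} .$$

The index $R$ was introduced by Fowler and Pisanski [6]. In Hückel theory, the two median eigenvalues correspond to the highest occupied and the lowest unoccupied molecular orbitals.

The upper bound in Theorem 1.1 is known: see Li, Li, Shi and Gutman [10], and Mohar [13]. Mohar showed that it is nearly attained among all graphs of a given average degree, by incidence graphs of projective planes. He also proved the sharp bound $\sqrt2$ for graphs of maximum degree $3$, and drew attention to planar graphs. Bipartite graphs of bounded degree were studied by Mohar and Tayfeh-Rezaie [14]. Acharya, Jeter and Jiang [1] proved that the Heawood graph is the only connected graph of maximum degree $3$ with $R>1$.

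These results do not give the order of $R$ under an excluded minor, because the incidence graphs of projective planes have very large complete minors. Consider the class $\mathcal M_t$ of graphs with no $K_t$ minor. Kostochka [9] and Thomason [16] proved that $d(\mathcal M_t)$ has order $t\sqrt{\log t}$, so
$$R(\mathcal M_t)=O\big(t^{1/2}(\log t)^{1/4}\big).$$
From below, strongly regular graphs with fewer than $t$ vertices give only a multiple of $t^{1/2}$ (compare [8]). To our knowledge, it was not known which of the two orders is correct. Theorem 1.1 shows that the logarithm is necessary. More generally, it reduces the spectral problem for any minor-closed class to the classical extremal problem for the number of edges.

Section 2 contains the proof of Theorem 1.1. One cannot expect a prescribed dense graph with about $d(G)$ vertices to be a minor of $G$, but one can find it with a small proportion of its edges missing. We therefore choose a graph whose median eigenvalues survive *any* such deletion. The graph-theoretic steps follow methods of Mader [12], Kostochka [9] and Thomason [16].

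The supremum $R(\mathcal C)$ may come from small members of $\mathcal C$. In Section 3 we give a reduction principle (Theorem 3.1) for the large members.

In Section 4 we return to $\mathcal M_t$. A second construction, based on the counting argument of Bollobás, Catlin and Erdős [4], gives much better constants. It also produces a spectral gap of the optimal order between the two median eigenvalues. We end with graphs on surfaces. Our results give orders of magnitude; we do not determine the exact constants.

## 2. Proof of Theorem 1.1.

We first recall the proof of the upper bound, in a form that will also be needed in Section 3.

**Lemma 2.1.** *If $G$ has $n$ vertices and average degree $d$, then for $1\le j\le n$,*
$$\max\big(\lambda_j(G),-\lambda_{n+1-j}(G)\big)\le\sqrt{d\,\frac{n-j}{j}}\ .$$

*Proof.* This is Cantelli's inequality. We have $\sum\lambda_i=0$ and $\sum\lambda_i^2=nd$. Assume that $x=\lambda_j>0$. For $s\ge0$,
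$$j(x+s)^2\le\sum_i(\lambda_i+s)^2=n(d+s^2).$$
The choice $s=d/x$ gives $j(x^2+d)\le nd$, which is the bound on $\lambda_j$. The same argument applies to the numbers $-\lambda_i$. $\square$

With $j=h\ge n/2$ we get $R(G)\le\sqrt{d(G)}$.

We turn to the lower bound. The first step is to pass to a dense minor in which short paths cannot be destroyed by removing few vertices.

**Lemma 2.2.** *Let $k\ge1$ be an integer and assume that $e(G)\ge k|G|$. Then $G$ has a minor $F$ with the following properties.*

**(a)** *$|F|>3k/4$, and every vertex of $F$ has degree at least $|F|/2$.*

**(b)** *For every set $X$ of at most $k/4$ vertices, any two vertices of $F-X$ are joined in $F-X$ by a path of length at most $5$.*

*Proof.* Among the minors $G_0$ of $G$ with $e(G_0)\ge k|G_0|$, choose one for which $|G_0|+e(G_0)$ is smallest. Then $e(G_0)=k|G_0|$, and $G_0$ has no isolated vertex.

If an edge lies in $\tau$ triangles, its contraction removes one vertex and $\tau+1$ edges. By minimality,
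$$k|G_0|-\tau-1<k(|G_0|-1),$$
so $\tau\ge k$. Choose a vertex of degree at most $2k$, and let $F_0$ be the graph induced on its neighbours. Then $|F_0|\le2k$, and all degrees in $F_0$ are at least $k$.

Suppose first that $F_0-X$ is connected whenever $|X|\le k/4$. We take $F=F_0$, and (a) holds. All degrees in $F-X$ are at least $3k/4$. If two vertices were at distance $6$ in $F-X$, then the ends and the midpoint of a shortest path between them would have disjoint neighbourhoods. This would give $|F|\ge9k/4$, which is false. So (b) holds.

Suppose now that $F_0-X_0$ is disconnected for some $X_0$ with $|X_0|\le k/4$. Let $F$ be its smallest component. Then $|F|\le k$ and all degrees in $F$ are at least $3k/4$, which gives (a). Two distinct vertices of $F$ have at least $3k/2-k=k/2$ common neighbours, which gives (b). $\square$

The next lemma says that, up to a few edges, every graph with $k/104$ vertices is a minor of $G$.

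**Lemma 2.3.** *Let $k\ge1$ be an integer with $e(G)\ge k|G|$, and let $H$ be a graph with $m\le k/104$ vertices. Then $G$ has a minor obtained from $H$ by deleting at most $e(H)/64$ edges and no vertex.*

*Proof.* Let $F$ be given by Lemma 2.2, and label the vertices of $H$ by $1,\dots,m$. By (a), $6m<|F|$. Choose uniformly a sequence of $6m$ distinct vertices of $F$, and cut it into blocks $S_1,\dots,S_m$ of six vertices each. Let $x_i$ be the first vertex of $S_i$.

Fix $i\ne j$. Given $x_i$, the block $S_j$ is a uniform six-element subset of the other $|F|-1$ vertices. By (a), fewer than half of these vertices are non-adjacent to $x_i$. So the probability that $F$ has no edge between $S_i$ and $S_j$ is at most $2^{-6}$. We may therefore fix the blocks in such a way that this happens for at most $e(H)/64$ of the edges $ij$ of $H$.

We now join each $x_i$ to the five other vertices of $S_i$, one path at a time. Each path is required to have length at most $5$, and its interior must avoid all the blocks and all the earlier paths. At every stage, the number of vertices to be avoided is at most
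$$6m+4\cdot5m=26m\le k/4,$$
so the path exists by (b).

Let $T_i$ be the union of the five paths starting from $x_i$. The sets $T_i$ are connected and pairwise disjoint, and $S_i\subset T_i$. Contract each $T_i$ to a vertex, then delete all other vertices and all edges that do not belong to $H$. $\square$

It remains to choose $H$. Let $q\ge8$ be a power of $2$, and put
$$m=q^2,\qquad g=q/4 .$$
Select $g$ directions in the affine plane $\mathbb F_q^2$. Let $H_q$ be the graph on the $m$ points of the plane in which two points are adjacent when the line through them has a selected direction. This is a net graph in the sense of Bose [5]. It is regular of degree $g(q-1)$.

**Lemma 2.4.** *If $H'$ is obtained from $H_q$ by deleting at most $e(H_q)/64$ edges, then both median eigenvalues of $H'$ are at most $-q/8$.*

*Proof.* Let $M$ be the incidence matrix whose rows are the points and whose columns are the lines with a selected direction. The adjacency matrix of $H_q$ is
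$$A=MM^{T}-gI .$$
For each direction, the $q$ corresponding columns of $M$ add up to the all-ones vector. Since $g\ge2$,
$$\operatorname{rank}M\le g(q-1)+1\le m/4-1 .$$
Hence $A=-gI$ on the space $W=\ker M^T$, and $\dim W\ge3m/4+1$.

The adjacency matrix of $H'$ is $A-E$, where $E$ is the adjacency matrix of the deleted edges. We have
$$\operatorname{tr}E^2\le\frac{2e(H_q)}{64}=\frac{m\,g(q-1)}{64}<\frac{m\,g^2}{16}.$$
So fewer than $m/4$ eigenvalues of $E$ are smaller than $-g/2$. The remaining eigenvectors span a space $W'$ with $\dim W'>3m/4$, on which $(x,Ex)\ge-\frac g2\|x\|^2$.

Thus $\dim(W\cap W')\ge m/2+1$, and
$$(x,(A-E)x)\le-\tfrac g2\|x\|^2\qquad\text{for all }x\in W\cap W'.$$
By the min-max principle, at least $m/2+1$ eigenvalues of $H'$ are at most $-g/2$. This means that $\lambda_{m/2}(H')\le-q/8$. $\square$

We can now conclude. Let $d=d(G)$ and $k=\lfloor d/2\rfloor$, so that $e(G)\ge k|G|$. There is nothing to prove if $d=0$.

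If $d>0$ and $k<104\cdot64$, then $\sqrt d<250$. In this case $H=K_2$, which has $R(K_2)=1$, is a suitable minor.

If $k\ge104\cdot64$, let $q\ge8$ be the largest power of $2$ such that $104q^2\le k$. Then $416q^2\ge k+1>d/2$. By Lemmas 2.3 and 2.4, $G$ has a minor $H$ with
$$R(H)\ge\frac q8>\frac{\sqrt d}{8\sqrt{832}}>\frac{\sqrt d}{250}.$$
If $G\in\mathcal C$, then $H\in\mathcal C$ by $(i)$. Theorem 1.1 follows by taking the supremum over $G$. $\square$

## 3. A reduction principle for large graphs.

We keep assumptions $(i)$ and $(ii)$, and we add:

- $(iii)$ $\mathcal C$ contains graphs with arbitrarily many vertices.

We can then define
$$R_\infty(\mathcal C)=\lim_{n\to\infty}\ \sup\{R(G):G\in\mathcal C,\ |G|\ge n\}.$$
The density of the large members of $\mathcal C$ does not govern this number. For example, $K_{s,n}$ has average degree close to $2s$ for large $n$, yet its median eigenvalues vanish.

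The relevant object is a subclass. Write $pH$ for the disjoint union of $p$ copies of $H$, and put
$$\mathcal C^*=\{H:\ pH\in\mathcal C\ \text{ for all }p\ge1\}.$$
This class satisfies $(i)$ and $(ii)$, and it contains $K_1$ by $(iii)$.

**Theorem 3.1.** *Under $(i)$, $(ii)$ and $(iii)$,*
$$\tfrac1{250}\sqrt{d(\mathcal C^*)}\ \le\ R(\mathcal C^*)\ \le\ R_\infty(\mathcal C)\ \le\ \sqrt{d(\mathcal C^*)}.$$

We shall use the separator theorem of Alon, Seymour and Thomas [2]: *a graph with $n$ vertices and no $K_t$ minor has a set of at most $t^{3/2}n^{1/2}$ vertices whose removal leaves components with at most $2n/3$ vertices each.* We iterate it in the manner of Lipton and Tarjan [11].

*Proof of Theorem 3.1.* The first inequality is Theorem 1.1 for $\mathcal C^*$. The second holds because $pH$ and $H$ have the same median eigenvalues.

For the third, fix $0<\varepsilon<1/4$. By $(i)$ and $(ii)$, there is a $t$ such that no member of $\mathcal C$ has a $K_t$ minor. Choose $L$ with $6t^{3/2}L^{-1/2}\le\varepsilon$.

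Let $G\in\mathcal C$ have $n$ vertices. As long as some component has $s>L$ vertices, remove a separator from it, and charge $t^{3/2}s^{-1/2}$ to each of its $s$ vertices. The successive components containing a given vertex shrink by a factor at most $2/3$. So the total charge of a vertex is at most
$$t^{3/2}L^{-1/2}\sum_{j\ge0}(2/3)^{j/2}\le\varepsilon .$$
We have thus removed at most $\varepsilon n$ vertices, and all remaining components have at most $L$ vertices.

Up to isomorphism, there are finitely many graphs $H\notin\mathcal C^*$ with $|H|\le L$. For each of them there is a $p_H$ with $p_HH\notin\mathcal C$. By $(i)$, fewer than $p_H$ of the remaining components are isomorphic to $H$. The components outside $\mathcal C^*$ therefore contain a number of vertices that is bounded independently of $G$. We remove them as well.

For $n$ large, we obtain an induced subgraph $G'$ with $n-r$ vertices, where $r\le2\varepsilon n$. All its components lie in $\mathcal C^*$, so $d(G')\le d(\mathcal C^*)$. With $h=\lceil n/2\rceil$, interlacing and Lemma 2.1 give
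$$\lambda_h(G)\le\lambda_{h-r}(G')\le\sqrt{d(\mathcal C^*)\,\frac{n-h}{h-r}}\le\sqrt{\frac{d(\mathcal C^*)}{1-4\varepsilon}}\ .$$
The same argument, applied to the negatives of the adjacency matrices, bounds $-\lambda_{n+1-h}(G)$. We let $n\to\infty$ and then $\varepsilon\to0$. $\square$

## 4. Applications and remarks: excluded minors.

### 4.1. Graphs with no complete minor.

Thomason [17] proved that
$$d(\mathcal M_t)=(2\alpha+o(1))\,t\sqrt{\log t},\qquad\alpha=0.319\ldots \tag{1}$$
Theorem 1.1 therefore gives the order of $R(\mathcal M_t)$. In the graphs of Section 2, both median eigenvalues are negative. We now show that the same order is reached by bipartite graphs, whose median eigenvalues are opposite.

**Theorem 4.1.** *Put $\rho_t=t^{1/2}(\log t)^{1/4}$. For all sufficiently large $t$,*
$$0.27\,\rho_t\ \le\ R_\infty(\mathcal M_t)\ \le\ R(\mathcal M_t)\ \le\ 0.80\,\rho_t .$$
*Moreover, $\mathcal M_t$ contains arbitrarily large connected bipartite graphs with no eigenvalue in $[-0.27\rho_t,\ 0.27\rho_t]$.*

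In particular, the largest possible HOMO–LUMO gap $\lambda_h-\lambda_{n+1-h}$ in $\mathcal M_t$ also has order $\rho_t$.

We start from a graph with a large gap at $0$ and delete a few edges at random. The following lemma shows that this destroys the large complete minors, whatever the initial graph. Its proof adapts the argument of [4].

**Lemma 4.2.** *Let $G$ have $n$ vertices and $e$ edges. Let $0<\delta<1$, $t\ge2$ and $T=\binom t2$. Delete each edge of $G$ independently with probability $\delta$. The probability that the resulting graph has a $K_t$ minor is at most*
$$(t+1)^n\exp\big(-T\,\delta^{\,e/T}\big).$$

*Proof.* A $K_t$ minor provides disjoint vertex sets $S_1,\dots,S_t$ such that any two are joined by a surviving edge. There are at most $(t+1)^n$ families of $t$ disjoint sets. Fix one, and let $e_{ij}$ be the number of edges of $G$ between $S_i$ and $S_j$.

Different pairs $\{i,j\}$ involve disjoint sets of edges. So the probability that all pairs remain joined is
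$$\prod_{i<j}\big(1-\delta^{e_{ij}}\big)\le\exp\Big(-\sum_{i<j}\delta^{e_{ij}}\Big).$$
The function $x\mapsto\delta^x$ is convex and decreasing, and $\sum_{i<j}e_{ij}\le e$. Hence the last sum is at least $T\delta^{e/T}$. $\square$

We also need a classical fact on random matrices. Let $\Xi_N$ be an $N\times N$ matrix whose entries are independent copies of a fixed bounded random variable with mean $0$ and variance $\sigma^2$. Then its operator norm satisfies
$$\mathbb E\|\Xi_N\|=(2\sigma+o(1))\sqrt N . \tag{2}$$
Indeed, $\|\Xi_N\|/\sqrt N\to2\sigma$ in probability by Geman's theorem [7]. The norm is a convex $1$-Lipschitz function of the entries, so its mean and its median differ by $O(1)$, by Talagrand's inequality [15].

*Proof of Theorem 4.1.* The upper bound follows from Lemma 2.1 and (1), since $2\alpha<0.64$. The construction has three steps.

*First step: the initial graph.* By the prime number theorem for arithmetic progressions, we can choose primes $N\equiv3\pmod4$ with
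$$N=(0.325+o(1))\,t\sqrt{\log t}\qquad(t\to\infty).$$
For $x,y\in\mathbb F_N$, put $B_{xy}=1$ if $x-y$ is a nonzero square, and $B_{xy}=0$ otherwise. This is the incidence matrix of the Paley design, and
$$BB^T=\frac{N+1}4\,I+\frac{N-3}4\,J,$$
where $J$ is the all-ones matrix. All singular values of $B$ are therefore at least $\sqrt N/2$.

Let $G$ be the bipartite graph with adjacency matrix $\begin{pmatrix}0&B\\B^T&0\end{pmatrix}$. It has $2N$ vertices and $e=N(N-1)/2$ edges.

*Second step: random deletion.* Delete each edge of $G$ independently with probability $\delta=10^{-4}$. Call the resulting graph $G'$ and the corresponding matrix $B'$. With $T=\binom t2$,
$$\frac eT\,\log\frac1\delta=(\kappa+o(1))\log t,\qquad\kappa=0.325^2\log(10^4)<0.98 .$$
So $T\delta^{e/T}\ge t^{1.01}$ for large $t$, whereas $2N\log(t+1)=t^{1+o(1)}$. By Lemma 4.2, $G'\in\mathcal M_t$ with probability tending to $1$.

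To control the spectrum, let $\Xi=(\xi_{xy})$ have independent entries, equal to $\delta$ with probability $1-\delta$ and to $\delta-1$ with probability $\delta$. They have mean $0$ and variance $\delta(1-\delta)<10^{-4}$. We can write
$$B'=(1-\delta)B+X,\qquad X_{xy}=B_{xy}\,\xi_{xy}.$$
The matrix $X$ is the conditional expectation of $\Xi$, given the entries $\xi_{xy}$ for which $B_{xy}=1$. By Jensen's inequality and (2),
$$\mathbb E\|X\|\le\mathbb E\|\Xi\|\le0.02\sqrt N$$
for large $t$. By Markov's inequality, $\|X\|\le0.022\sqrt N$ with probability at least $1/11$.

For large $t$ we can therefore fix an outcome for which this bound holds and $G'\in\mathcal M_t$. All singular values of $B'$ are then at least
$$\Big(\frac{1-\delta}2-0.022\Big)\sqrt N=0.47795\sqrt N\ge0.272\,\rho_t ,$$
because $0.47795\sqrt{0.325}>0.2724$. The eigenvalues of $G'$ are these singular values and their negatives.

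*Third step: large connected examples.* Let $C_1,\dots,C_s$ be the components of $pG'$, where $p$ is arbitrary. Each has at least two vertices, since $0$ is not an eigenvalue. Choose distinct vertices $a_i,b_i\in C_i$, and add the edges $b_ia_{i+1}$ for $1\le i<s$.

The new graph is connected, and the new edges are bridges. So it is still bipartite. It also has no $K_t$ minor, because $K_t$ is $2$-connected and would have to be a minor of a single block.

The new edges form a matching, so their adjacency matrix has norm at most $1$. Every eigenvalue of the new graph thus has modulus at least $0.272\rho_t-1$, which exceeds $0.27\rho_t$ for large $t$. $\square$

### 4.2. Graphs on surfaces.

Let $\mathcal S_\gamma$ be the class of graphs of orientable genus at most $\gamma$, where $\gamma\ge1$. Here the quantities of Theorems 1.1 and 3.1 have different orders.

**Theorem 4.3.** *There are absolute constants $c,C>0$ such that, for every $\gamma\ge1$,*
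$$c\,\gamma^{1/4}\le R(\mathcal S_\gamma)\le C\,\gamma^{1/4},\qquad \sqrt5-1\le R_\infty(\mathcal S_\gamma)\le\sqrt6 .$$

*Proof.* By Euler's formula, a graph of $\mathcal S_\gamma$ with $n$ vertices has average degree at most
$$\min(n-1,\ 6+12\gamma/n)\le6+\sqrt{12\gamma}.$$
On the other hand, $K_n\in\mathcal S_\gamma$ whenever $\binom n2\le\gamma$. So $d(\mathcal S_\gamma)$ has order $\sqrt\gamma$, and the first statement follows from Theorem 1.1.

The genus of a graph is the sum of the genera of its components [3]. Hence $\mathcal S_\gamma^*$ is the class of planar graphs, and Theorem 3.1 gives the bound $\sqrt6$.

For the lower bound, take a triangle and, for each of its edges, add a new vertex joined to the two ends. This planar graph has the eigenvalues
$$1+\sqrt5,\qquad\tfrac{\sqrt5-1}2\ \text{(twice)},\qquad1-\sqrt5,\qquad-\tfrac{\sqrt5+1}2\ \text{(twice)}.$$
Its index is $\sqrt5-1$, and we apply Theorem 3.1 again. $\square$

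**Remark.** We do not know whether $R(\mathcal M_t)/\rho_t$ has a limit, nor the exact value of $R$ for the class of planar graphs. We also do not know whether the minor in Theorem 1.1 can always be chosen bipartite, at the price of a smaller constant.

## References

[1] H. Acharya, B. Jeter, Z. Jiang, *Median eigenvalues of subcubic graphs*, preprint (2025).

[2] N. Alon, P. Seymour, R. Thomas, *A separator theorem for nonplanar graphs*, J. Amer. Math. Soc. 3 (1990), 801–808.

[3] J. Battle, F. Harary, Y. Kodama, J. W. T. Youngs, *Additivity of the genus of a graph*, Bull. Amer. Math. Soc. 68 (1962), 565–568.

[4] B. Bollobás, P. A. Catlin, P. Erdős, *Hadwiger's conjecture is true for almost every graph*, European J. Combin. 1 (1980), 195–199.

[5] R. C. Bose, *Strongly regular graphs, partial geometries and partially balanced designs*, Pacific J. Math. 13 (1963), 389–419.

[6] P. W. Fowler, T. Pisanski, *HOMO–LUMO maps for chemical graphs*, MATCH Commun. Math. Comput. Chem. 64 (2010), 373–390.

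[7] S. Geman, *A limit theorem for the norm of random matrices*, Ann. Probab. 8 (1980), 252–261.

[8] G. Jaklič, P. W. Fowler, T. Pisanski, *HL-index of a graph*, Ars Math. Contemp. 5 (2012), 99–105.

[9] A. V. Kostochka, *Lower bound of the Hadwiger number of graphs by their average degree*, Combinatorica 4 (1984), 307–316.

[10] X. Li, Y. Li, Y. Shi, I. Gutman, *Note on the HOMO–LUMO index of graphs*, MATCH Commun. Math. Comput. Chem. 70 (2013), 85–96.

[11] R. J. Lipton, R. E. Tarjan, *Applications of a planar separator theorem*, SIAM J. Comput. 9 (1980), 615–627.

[12] W. Mader, *Homomorphiesätze für Graphen*, Math. Ann. 178 (1968), 154–168.

[13] B. Mohar, *Median eigenvalues and the HOMO–LUMO index of graphs*, J. Combin. Theory Ser. B 112 (2015), 78–92.

[14] B. Mohar, B. Tayfeh-Rezaie, *Median eigenvalues of bipartite graphs*, J. Algebraic Combin. 41 (2015), 899–909.

[15] M. Talagrand, *A new look at independence*, Ann. Probab. 24 (1996), 1–34.

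[16] A. Thomason, *An extremal function for contractions of graphs*, Math. Proc. Cambridge Philos. Soc. 95 (1984), 261–265.

[17] A. Thomason, *The extremal function for complete minors*, J. Combin. Theory Ser. B 81 (2001), 318–338.
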